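# Labeled graph C\*-algebras: a trichotomy, and criteria for being A𝕋 or AF

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jeong, Kang, Kim and Park found simple labeled graph C\*-algebras that are neither AF nor purely infinite, namely crossed products of Cantor minimal subshifts. We prove that, up to stable isomorphism, crossed products of Cantor minimal systems are the only such algebras. This follows from a structure theorem that does not require simplicity. The C\*-algebra of a partial local homeomorphism of a zero-dimensional space is an A𝕋 algebra if and only if it has stable rank one, and it is AF if and only if, in addition, $K_1=0$. We characterize both properties dynamically.

## 1. Introduction

A *system* $(X,\sigma)$ consists of a second countable, locally compact, totally disconnected Hausdorff space $X$ and a local homeomorphism $\sigma:U\to X$ defined on an open set $U\subseteq X$. Put
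$$G=\{(x,k-l,y):k,l\ge0,\ \sigma^kx=\sigma^ly\},\qquad A=C^*(X,\sigma)=C^*(G).$$

By a *labeled graph C\*-algebra* we mean the algebra of a weakly left-resolving normal labeled space whose alphabet and accommodating set are countable. Sinks and sources are allowed, and no finiteness condition is imposed. Every such algebra has the form $C^*(X,\sigma)$ [BCM, CK].

Define $\partial:C_c(U,\mathbb Z)\to C_c(X,\mathbb Z)$ by
$$\partial h=\sigma_*h-h,\qquad \sigma_*h(y)=\sum_{\sigma x=y}h(x).$$
A set $Z\subseteq X$ is *invariant* if $\sigma^{-1}(Z)=Z\cap U$. An open or closed invariant set is again a system, and we also write $\partial$ for its operator.

### Results

**Theorem A.** *Suppose $A=C^*(X,\sigma)$ is simple. Then exactly one of the following holds.*

1. *$A$ is purely infinite. This happens if and only if some $h\in C_c(U,\mathbb Z)$ has $\partial h\ge0$ and $\partial h\neq0$.*
2. *$A$ is stably isomorphic to the crossed product of a Cantor minimal system. This happens if and only if $\sigma$ maps some nonempty compact open $K\subseteq U$ bijectively onto itself. If $A$ is unital, it is then isomorphic to such a crossed product.*
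3. *$A$ is AF.*

**Theorem B.** *For any system, the following are equivalent.*

1. *$A$ is an A𝕋 algebra.*
2. *$A$ has stable rank one.*
3. *Projections in matrix algebras over $A$ satisfy cancellation.*
4. *For every closed invariant $Z$, every $h\in C_c(U\cap Z,\mathbb Z)$ with $\partial h\ge0$ extends to some $\tilde h\in C_c(U,\mathbb Z)$ with $\partial\tilde h=0$.*
5. *The type monoid of $G$ is cancellative.*

*When these hold, $A$ has real rank zero if and only if no periodic point is isolated in its $G$-orbit.*

**Theorem C.** *For any system, the following are equivalent.*

1. *$A$ is AF.*
2. *$A$ has stable rank one and $K_1(A)=0$.*
3. *For every closed invariant $Z$, the only $h\in C_c(U\cap Z,\mathbb Z)$ with $\partial h\ge0$ is $h=0$.*

Corollary 6.1 lists all simple labeled graph C\*-algebras up to stable isomorphism. Section 7 gives a simple AF example whose groupoid is principal but not AF. So Theorems A and C cannot be proved by exhausting $G$ with compact subgroupoids.

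### Previously known results

*Simple algebras.* The main theorem of [JKKP] realizes the crossed product of each Cantor minimal subshift as a labeled graph C\*-algebra. This is case 2 of Theorem A, with $K=X$ a subshift.

For finite alphabets, Jeong and Park [JP] characterized AF-embeddability and related the simple finite case to minimal subshifts. If $X$ is compact and $\sigma$ is everywhere defined and surjective, a simple $C^*(X,\sigma)$ is purely infinite unless $\sigma$ is a homeomorphism. This is due to Carlsen and Thomsen [CT], and Geffen, Hua and Kranz [GHK] strengthened it to dynamical comparison.

Elek and Timár [ET] proved that minimal principal amenable ample groupoids on the Cantor set are almost finite or purely infinite. Together with classification theory, this gives another route to Theorem A when $X$ is a Cantor set and there are no periodic points. Theorem A assumes neither compactness, surjectivity nor aperiodicity, and $\sigma$ may be partially defined.

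*A𝕋 structure.* For homeomorphisms of compact zero-dimensional spaces, the crossed product is known to be A𝕋 for minimal systems (Putnam [Pu]), essentially minimal systems [HPS], and fiberwise essentially minimal systems (Herstedt [He]). Poon [Po] found obstructions to stable rank one. Theorem B gives a necessary and sufficient condition and covers non-invertible maps. To my knowledge, it is new even for homeomorphisms.

*AF structure.* Jeong, Kang and Kim [JKK] studied when a labeled graph C\*-algebra is AF. They obtained a necessary condition and a different sufficient condition. Criteria for the weaker property of AF-embeddability appear in [Sc, JP, Li]. Theorem C answers the AF question in general.

The approximation step below is a version of Berg's technique [Be], which Putnam used for minimal homeomorphisms. Here cancellation in the type monoid replaces minimality.

## 2. Preliminaries

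A *partition* is a finite partition into compact open sets, called *atoms*. *Orbit* means $G$-orbit, while the *forward orbit* of $x$ is $x,\sigma x,\dots$. The latter is called *infinite* if all iterates are defined.

We write $\sigma^k(C)$ for $\sigma^k(C\cap\operatorname{dom}\sigma^k)$. The smallest invariant set containing $C$ is $\operatorname{sat}C$, and $\operatorname{sat}f=\operatorname{sat}(\operatorname{supp}f)$. For $f\in C_c(X,\mathbb Z_+)$, let $p_f$ be a diagonal projection over $C_0(X)$ with rank function $f$.

A compact open bisection $S$ gives a partial isometry $1_S\in A$ from $1_{s(S)}$ to $1_{r(S)}$. Each such $S$ is a finite disjoint union of *basic* bisections
$$Z(C,k,l,D)=\{(x,k-l,y):x\in C,\ y\in D,\ \sigma^kx=\sigma^ly\},$$
where $C,D$ are compact open and $\sigma^k|_C$, $\sigma^l|_D$ are injective with the same image. For compact open $L$, the *full group* of $L$ consists of the compact open bisections with source and range $L$. We denote an element and the homeomorphism it induces by the same letter.

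We use the following standard facts.

**(P1)** [Re, Si] The groupoid $G$ is Hausdorff, ample and amenable. For open invariant $W$, the algebra $I_W=C^*(W,\sigma)$ is an ideal with quotient $C^*(X\setminus W,\sigma)$. If $G|_Z$ is effective for every closed invariant $Z$, these are all the ideals. The algebra $A$ is simple if and only if $G$ is minimal and effective.

**(P2)** [Ka] The algebra $A$ is nuclear and satisfies the UCT. There is an exact sequence
$$0\to K_1(A)\to C_c(U,\mathbb Z)\xrightarrow{\ \partial\ }C_c(X,\mathbb Z)\to K_0(A)\to0,$$
in which $f\ge0$ maps to the class of $p_f$. This is Katsura's sequence for the topological graph with vertex space $X$ and edge space $U$.

**(P3)** [BL, RS] The *type monoid* $T$ is $C_c(X,\mathbb Z_+)/\!\sim$, where $\sum_i1_{s(S_i)}\sim\sum_i1_{r(S_i)}$ for compact open bisections $S_i$. It is a conical refinement monoid. If $[f]=\sum a_i$, then $f=\sum f_i$ with $[f_i]=a_i$. Writing $[C]=[1_C]$, we have $[C]=[D]$ exactly when some compact open bisection has source $C$ and range $D$. If $f\sim g$, then $p_f$ and $p_g$ are equivalent.

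**(P4)** [El; Rø, §3.2] Call a finite direct sum of algebras $M_n(C(F))$, with $F\subseteq\mathbb T$ closed, a *circle algebra*. This class is closed under matrix algebras and corners. A separable C\*-algebra is A𝕋 if each finite subset can be approximated arbitrarily well inside a circle subalgebra. A𝕋 algebras have stable rank one, and their corners are A𝕋. By Elliott's classification, an A𝕋 algebra of real rank zero with $K_1=0$ is AF.

## 3. The type monoid

Note that $h\sim\sigma_*h$ for $h\in C_c(U,\mathbb Z_+)$.

**Lemma 3.1.** *Let $B\subseteq X$ be compact open and let $f,g\in C_c(X,\mathbb Z_+)$. If $g=f+\partial h$ with $\operatorname{supp}h\subseteq\operatorname{sat}B$, then $[f]+[B]=[g]+[B]$.*

*Proof. Reduction to an indicator function.* The function $f+\partial h_+=g+\partial h_-$ is nonnegative, because at each point one of $h_\pm$ vanishes. So we may assume $h\ge0$.

Let $K=\operatorname{supp}h$. On $K$ we have $f+\sigma_*h\ge h\ge1$, hence $f+\sigma_*1_K\ge1$. Thus $f_1=f+\partial1_K\ge0$ and $g=f_1+\partial(h-1_K)$. By induction on $\max h$, we may assume $h=1_K$.

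*If $K$ contains no infinite forward orbit, then $f\sim g$.* By compactness, the forward orbit segments in $K$ have bounded length. We induct on the maximal length. Put $K_0=K\setminus\sigma(K)$. Since $g\ge0$, we have $f\ge1_{K_0}$, so $f\sim f_1:=f+\partial1_{K_0}$. Also $g=f_1+\partial1_{K\setminus K_0}$. The maximal length in $K\setminus K_0$ is smaller, because every segment there extends backwards in $K$.

*General $K$.* Let $Y$ be the compact set of points whose forward orbit is infinite and stays in $K$. It is covered by finitely many open sets $\sigma^{-l}(\sigma^k(B))$. If $R$ bounds the exponents $k$, then every forward orbit in $Y$ meets $\sigma^R(B)$. By compactness again, there is a compact open $B'\subseteq B\cap\operatorname{dom}\sigma^R$ such that every forward orbit in $Y$ meets $M=K\cap\sigma^R(B')$. We have
$$[M]\le[\sigma_*^R1_{B'}]=[B']\le[B].$$
The set $K\setminus M$ contains no infinite forward orbit, and
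$$g+1_M=f+\sigma_*1_M+\partial1_{K\setminus M}.$$
The previous case gives $[g]+[M]=[f]+[M]$, and the lemma follows. ∎

**Proposition 3.2.** *For $f,g\in C_c(X,\mathbb Z_+)$, we have $f\sim g$ if and only if $\operatorname{sat}f=\operatorname{sat}g=:W$ and $g-f\in\partial C_c(U\cap W,\mathbb Z)$.*

*Proof.* For a basic bisection $Z(C,k,l,D)$,
$$1_D-1_C=\partial\Big(\sum_{j<k}1_{\sigma^jC}-\sum_{j<l}1_{\sigma^jD}\Big).$$
This proves necessity.

Conversely, since $\operatorname{supp}f\subseteq\operatorname{sat}g$, we can write $f=\sum1_{s(S_i)}$ with $r(S_i)\subseteq\operatorname{supp}g$. Put $f_1=\sum1_{r(S_i)}$ and $B=\operatorname{supp}f_1$. Then $f_1\sim f$, $\operatorname{sat}B=W$, and $g-f_1\in\partial C_c(U\cap W,\mathbb Z)$. Lemma 3.1, applied to $f_1-1_B$ and $g-1_B$, gives $f_1\sim g$. ∎

**Proof of Theorem B, (1)⇒(2)⇒(3)⇒(4)⇒(5).** The first two implications are standard.

(3)⇒(4). Given $Z$ and $h$, put $W=X\setminus Z$ and extend $h$ arbitrarily to $h_1\in C_c(U,\mathbb Z)$. Let $f$ and $g$ be the positive and negative parts of $\partial h_1$. Then $g$ is supported in $W$.

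By (P2) and cancellation, $p_f$ is equivalent to $p_g$. Since $p_g$ is a matrix over $I_W$, so are $p_f$ and the implementing partial isometry. Now (P2) for $W$ gives $f-g=\partial h_2$ with $h_2\in C_c(U\cap W,\mathbb Z)$. Take $\tilde h=h_1-h_2$.

(4)⇒(5). Suppose $[f]+c=[g]+c$. Then $g-f=\partial h$ for some $h$. On $Z=X\setminus\operatorname{sat}f$ we have $\partial h=g\ge0$, so $h|_Z$ extends to some $\tilde h\in\ker\partial$. Hence $g|_Z=0$, and $g-f=\partial(h-\tilde h)$ with $h-\tilde h$ supported in $\operatorname{sat}f$. By symmetry, $\operatorname{sat}f=\operatorname{sat}g$. Proposition 3.2 gives $f\sim g$. ∎

**Until the end of Section 4, assume that $T$ is cancellative.**

**Lemma 3.3.** *Let compact open sets $q_1,\dots,q_r$ satisfy finitely many relations $\sum_j m_j[q_j]=\sum_j m'_j[q_j]$, with coefficients in $\mathbb Z_+$. Then the $q_j$ can be partitioned into colored pieces so that:*

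- *pieces of the same color have the same class in $T$;*
- *for each color, the numbers $n_j$ of pieces of $q_j$ of that color satisfy all the relations $\sum_jm_jn_j=\sum_jm'_jn_j$.*

*Proof.* If $g-f=\partial h$ with $f,g\ge0$, then $f+\sigma_*h_++h_-=g+h_++\sigma_*h_-$, so $f\sim g$ by cancellation. Thus $T$ embeds in $\operatorname{coker}\partial$. By (P3), it is the positive cone of a countable directed ordered group with Riesz interpolation.

This group is unperforated. Indeed, suppose $nf+\partial h\ge0$, where $f\in C_c(X,\mathbb Z)$ and $n\ge1$. Put $h'=\lceil h/n\rceil\in C_c(U,\mathbb Z)$. Then
$$h/n\le f+\sigma_*(h/n)\le f+\sigma_*h'.$$
The right side is integer valued, so $f+\partial h'\ge0$.

By the Effros–Handelman–Shen theorem [EHS], $T$ is an inductive limit of monoids $\mathbb Z_+^d$. Lift the classes $[q_j]$ to a stage at which the given relations hold. Use the basis vectors of that stage as colors, and split the $q_j$ by (P3). ∎

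**Lemma 3.4.** *Let $(E_i)$ and $(F_i)$ be partitions of a compact open set $C$, with $[E_i]=[F_i]$ for all $i$. Then some $\gamma$ of finite order in the full group of $C$ satisfies $\gamma(E_i)=F_i$ for all $i$.*

*Proof.* Apply Lemma 3.3 to the sets $E_i\cap F_j$ and the relations $[E_i]=[F_i]$. Then $E_i$ and $F_i$ contain equally many pieces of each color. Choose a color-preserving permutation $\theta$ of the pieces that carries those of $E_i$ to those of $F_i$.

Fix a reference piece of each color. For every piece $c$, choose a bisection $S_c$ from the reference piece of its color onto $c$. Then $\gamma=\bigcup_cS_{\theta(c)}S_c^{-1}$ has the same order as $\theta$. ∎

## 4. Approximation by circle algebras

A *wiring* on a compact open set $L$ is a finite family $(v_i)$ of indicator functions of compact open bisections in $G|_L$ with pairwise disjoint sources $C_i$. It induces a local homeomorphism
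$$\tau:K=\bigsqcup_i C_i\to L$$
that is injective on each $C_i$.

A partition $\mathcal P$ of $L$ is *adapted* if all $C_i$ and $\tau(C_i)$ are unions of atoms. Put $\mathcal P_0=\mathcal P$. Let $\mathcal P_{n+1}$ be the partition generated by $\mathcal P_n$ and the sets $\tau(E)$, for atoms $E\subseteq K$ of $\mathcal P_n$. An element of $A$ *commutes with* a partition if it commutes with the indicator functions of its atoms.

Fix an adapted $\mathcal P$ and an integer $N\ge1$. A clopen set $M\subseteq K$ is *sparse* if $M\cap\tau^{-k}(M)=\emptyset$ for $1\le k\le N$.

A *move* replaces each $v_i$ by $v_i1_\gamma$, where $\gamma$ is an element of the full group of $L$ that

- has finite order,
- consists of units outside some sparse set $M$, and
- preserves every atom of $\mathcal P_N$.

The new wiring induces $\tau\circ\gamma$. It has the same sets $C_i$ and $\tau(C_i)$, so $\mathcal P$ remains adapted. Sparseness and $\mathcal P_N$ always refer to the wiring being moved.

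**Lemma 4.1.** *For each move there is a unitary $z\in1_LA1_L$, commuting with $\mathcal P$, such that $\|z^*v_jz-v_j1_\gamma\|\le\pi/N$ for all $j$.*

*Proof.* Work in $1_LA1_L$. The map $\alpha(a)=\sum_jv_j^*av_j$ is a positive contraction with three properties.

- If $a$ commutes with $\mathcal P$, then $v_j\alpha(a)=av_j$.
- If $a=1_Ea1_E$, then $\alpha(a)$ lies in the corner of $1_{\tau^{-1}E}$.
- If $a$ commutes with $\mathcal P_{n+1}$, then $\alpha(a)$ commutes with $\mathcal P_n$. Indeed, for an atom $E\subseteq C_j$ of $\mathcal P_n$, we have $1_E\alpha(a)=v_j^*1_{\tau E}av_j=\alpha(a)1_E$. For atoms outside $K$, both products vanish.

Since $\gamma$ has finite order, $1_\gamma=e^{ib}$ with $b=b^*=1_Mb1_M$, $\|b\|\le\pi$, and $b$ commuting with $\mathcal P_N$. The elements $\alpha^k(b)$, $0\le k\le N$, commute with $\mathcal P$. They are mutually orthogonal because $M$ is sparse. Put
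$$H=\sum_{k=0}^{N-1}\Big(1-\frac kN\Big)\alpha^k(b),\qquad z=e^{iH}.$$
Then $Hv_j=v_j\alpha(H)$, and $H$ commutes with $\alpha(H)$. Hence $z^*v_jz=v_je^{i(H-\alpha(H))}$. Finally,
$$H-\alpha(H)=b-\frac1N\sum_{k=1}^N\alpha^k(b),$$
and the last term has norm at most $\pi/N$. ∎

The first move deals with short periodic orbits.

**Lemma 4.2.** *After one move, there is a clopen $V\subseteq K$ that contains all periodic points of period at most $N$ and has a partition $\mathcal V$, subordinate to $\mathcal P$, whose atoms are permuted by the induced map.*

*Proof.* Consider words of length at most $N$ whose letters are the atoms of $\mathcal P_N$ contained in $K$, and which are not proper powers. Choose one word from each class under cyclic rotation.

For a chosen word $\omega=E_0\cdots E_{p-1}$, let $\varphi$ be the restriction of $\tau^p$ to
$$\{x:\tau^jx\in E_j\text{ for }0\le j<p\}.$$
It is a homeomorphism between clopen sets, implemented by a bisection. With $n=N^2+N+1$, put
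$$W_\omega=\bigcap_{|j|\le2n}\operatorname{dom}\varphi^j,\qquad V_\omega=\bigcup_{|j|\le n}\varphi^j(W_\omega),\qquad M_\omega=V_\omega\,\triangle\,\varphi(V_\omega).$$

Points of $\tilde V_\omega=V_\omega\cup\varphi(V_\omega)$ follow the itinerary $\omega\omega\cdots$ for at least $N^2+N$ steps. Two sequences with periods at most $N$ that agree in their first $N^2$ terms are equal. Therefore:

$(*)$ If $x\in\tilde V_\omega$, $x'\in\tilde V_{\omega'}$ and $\tau^kx=\tau^{k'}x'$ with $0\le k,k'\le N$, then $\omega=\omega'$ and $k\equiv k'\pmod p$.

We claim that $M=\bigsqcup M_\omega$ is sparse. By $(*)$, it suffices to show that $x$ and $\varphi^jx$ cannot both lie in $M_\omega$ for $1\le j\le N$. A periodic or two-sided infinite $\varphi$-orbit lies in $W_\omega$ and misses $M_\omega$. Any other $\varphi$-orbit is an interval of integers. It meets $V_\omega$ in the empty set or in an interval with at least $2n+1$ points. So it meets $M_\omega$ in at most two points, at distance at least $2n+1$. This proves the claim.

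Since $[V_\omega]=[\varphi V_\omega]$, cancellation gives
$$[V_\omega\setminus\varphi V_\omega]=[\varphi V_\omega\setminus V_\omega].$$
Both sets lie in $E_0$. Let $\gamma$ be an involution that exchanges these two sets for every $\omega$ and is trivial elsewhere. It defines a move. Put $\tau'=\tau\gamma$.

By $(*)$, the sets $\tau^j(V_\omega)$, $1\le j\le p$, are pairwise disjoint as $j$ and $\omega$ vary, and those with $j<p$ miss $M$. Thus $\tau'(\tau^jV_\omega)=\tau^{j+1}V_\omega$ for $1\le j<p$, while
$$\tau'(\tau^pV_\omega)=\tau\gamma(\varphi V_\omega)=\tau V_\omega.$$
Let $\mathcal V$ consist of the nonempty sets among these, and let $V$ be their union.

By sparseness, no point of $M$ returns to $M$ within $N$ steps of $\tau'$. So a $\tau'$-cycle of length at most $N$ misses $M$ and is a $\tau$-cycle. It therefore meets some $W_\omega$, and hence lies in $V$. ∎

The second move makes the rest of the dynamics respect a finite partition.

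**Lemma 4.3.** *Suppose a wiring satisfies the conclusion of Lemma 4.2. After one more move, trivial on $V$, there is a partition $\mathcal Q$ of $L$ refining $\mathcal P$ such that $V$ is a union of atoms and every atom in $K\setminus V$ is mapped onto an atom.*

*Proof. A marker set.* We use a construction from Borel combinatorics; see [CJMST]. There are no periodic points of period at most $N$ in $K\setminus V$, so this set is a union of sparse clopen sets $O_1,\dots,O_r$. Put $M_0=\emptyset$ and
$$M_j=\tau^{-N}(M_{j-1})\ \cup\ \Big(O_j\setminus\bigcup_{k=0}^{2N}\tau^{-k}(M_{j-1})\Big).$$

Inductively, both parts are sparse. Suppose $x$ and $\tau^kx$, with $1\le k\le N$, lay in different parts. Then the one in the second part would reach $M_{j-1}$ within $2N$ steps, which is impossible. So $M_j$ is sparse. It misses $V$ because $\tau(V)=V$.

An infinite forward orbit that visits $M_{j-1}\cup O_j$ infinitely often also visits $M_j$ infinitely often. Hence, with $M=M_r$, the set
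$$D=K\setminus(V\cup M)$$
contains no infinite forward orbit. By compactness, all points leave $D$ in bounded time.

*Lifting partitions.* Choose a partition $\mathcal R$ refining $\mathcal P_N$ such that $V$, $M$ and all the sets $\tau(M\cap E)$, $E\in\mathcal P_N$, are unions of atoms. For $x\in L$, let $\rho(x)$ be the first of $x,\tau x,\dots$ that lies outside $D$. Partition $L$ into sets $L_w$ according to the $\mathcal R$-itinerary $w$ of $x,\dots,\rho(x)$. On each $L_w$, the map $\rho$ is injective and implemented by a bisection.

Let $\mathcal Q_0$ be a partition of $L\setminus D$ such that each $\rho(L_w)$ is a union of atoms. Its *lift* is the partition of $L$ into the nonempty sets $L_w\cap\rho^{-1}(q)$, $q\in\mathcal Q_0$. The lift refines $\mathcal R$, and $\rho$ maps each such atom bijectively onto $q$.

If this atom lies in $D$, then $\tau$ maps it onto $L_{w'}\cap\rho^{-1}(q)$, where $w'$ is $w$ without its first letter. All of this remains true for any refinement of $\mathcal Q_0$.

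*The move.* The equalities
$$[M\cap E]=[\tau(M\cap E)],\qquad E\in\mathcal P_N,$$
are relations among the classes of the atoms of $\mathcal Q_0$. Refine and color $\mathcal Q_0$ by Lemma 3.3, and let $\mathcal Q$ be the lift, with the inherited colors. Then $M\cap E$ and $\tau(M\cap E)$ contain equally many $\mathcal Q$-atoms of each color. Choose a color-preserving bijection $q\mapsto q^+$ between these two collections of atoms.

Apply Lemma 3.4 to the partitions $(q)$ and $((\tau|_E)^{-1}q^+)$ of $M\cap E$. Doing this for every $E$ gives a finite-order $\gamma$ that is trivial outside $M$, preserves the atoms of $\mathcal P_N$, and satisfies $\tau\gamma(q)=q^+$. This is the required move. ∎

**Proof of Theorem B, (5)⇒(1).** We prove the following.

$(**)$ For each wiring, adapted partition $\mathcal P$ and $\varepsilon>0$, there is a circle subalgebra of $1_LA1_L$ that contains $1_E$ for all $E\in\mathcal P$ and contains every $v_i$ to within $\varepsilon$.

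This suffices by (P4). Indeed, $A$ is generated by the projections $1_C$, for compact open $C\subseteq X$, and the indicator functions of the bisections $\{(\sigma x,-1,x):x\in C\}$, for compact open $C\subseteq U$ with $\sigma|_C$ injective. Finitely many of these generators always lie in the span of a single wiring and the projections of an adapted partition.

Take $N>4\pi/\varepsilon$ and make the two moves above. By Lemma 4.1, it suffices to prove $(**)$, with tolerance $\varepsilon/2$, for the resulting wiring. So assume that $V$, $\mathcal V$ and $\mathcal Q$ exist as in Lemmas 4.2 and 4.3.

*Case 1: $K=L$ and $\tau$ is bijective.* Moves preserve this condition. The unitary $u=\sum v_i$ permutes the atoms of the partition $\mathcal V\cup\mathcal Q|_{L\setminus V}$. Together with their indicator functions, it generates a circle algebra: a cycle of length $p$ through an atom $q$ contributes $M_p(C^*(u^p1_q))$. This algebra contains each $1_E$ and each $v_i=u1_{C_i}$. So $(**)$ holds for all bijective wirings.

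*Case 2: a general wiring.* Let $V'$ be the union of $V$ and those $\mathcal Q$-atoms in $K\setminus V$ that are periodic under $q\mapsto\tau q$. Then $\tau$ is a bijection of $V'$, implemented by $u=\sum v_i1_{V'}$.

Apply Case 1 to the wiring $(u)$ and the partition $\mathcal Q|_{V'}$. We obtain a circle algebra $B_0\subseteq1_{V'}A1_{V'}$ that contains the projections $1_q$, $q\subseteq V'$, and contains $u$ to within $\varepsilon/2$. Put
$$B_1=B_0\oplus\operatorname{span}\{1_q:q\in\mathcal Q,\ q\subseteq L\setminus K\}.$$

Every $q\in\mathcal Q$ is carried by an iterate of $\tau$ onto a first atom $\bar q\subseteq V'\cup(L\setminus K)$. Let $t_q$ be the corresponding product of the $v_i$, cut down to $q$, with $t_q=1_q$ if $\bar q=q$. Then
$$t_q^*t_q=1_q,\qquad t_qt_{q'}^*=\delta_{q,q'}1_{\bar q}.$$
Consequently $B=\sum_{q,q'}t_q^*B_1t_{q'}$ is isomorphic to the corner of $M_{|\mathcal Q|}(B_1)$ given by $\operatorname{diag}(1_{\bar q})$. So $B$ is a circle algebra.

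It contains $B_1$ and all $1_q$. For $q\subseteq C_i\setminus V'$, it contains $v_i1_q=t_{\tau q}^*t_q$. Finally, $v_i1_{V'}=u1_{C_i\cap V'}$ is within $\varepsilon/2$ of $B_0$. This proves $(**)$. ∎

## 5. Real rank zero and AF algebras

Write **(K)** for the condition that no periodic point is isolated in its orbit.

Suppose (K) fails at $x$, and let $Z$ be the closure of the orbit of $x$. The cycle through $x$ consists of isolated points of $Z$. Its indicator function is then a nonzero $h\in C_c(U\cap Z,\mathbb Z)$ with $\partial h=0$. Also, the corner of $C^*(Z,\sigma)$ at $x$ is $C(\mathbb T)$. So both condition (3) of Theorem C and real rank zero imply (K).

**Lemma 5.1.** *Assume (K). Then every ideal of $A$ is some $I_W$. For every projection $e\in A$, bounded traces on $eAe$ are determined by their values on $K_0(eAe)$.*

*Proof.* Let $S=Z(C,k,l,D)$ be a basic bisection containing no units, and put
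$$F=\{x:(x,k-l,x)\in S\}.$$
If $k=l$, then $F$ is empty. Otherwise, $\sigma^k$ maps $F$ injectively to periodic points of period at most $|k-l|$. An orbit contains at most one cycle, so $F$ meets each orbit in at most $|k-l|$ points.

By (K), no point of $F$ is isolated in its orbit. Hence $F\cap Z$ has empty interior in every closed invariant $Z$. So $G|_Z$ is effective, and (P1) gives the first assertion.

Let $Q$ be compact open and let $\operatorname{tr}$ be a tracial state on $1_QA1_Q$. It restricts to an invariant probability measure $\mu$ on $Q$. For $S\subseteq G|_Q$ as above, invariance gives
$$\int_F|\operatorname{orb}(x)\cap Q|\,d\mu(x)=\int_Q|\operatorname{orb}(y)\cap F|\,d\mu(y)\le|k-l|.$$
The left integrand is infinite, so $\mu(F)=0$.

Let $O\subseteq Q$ be a clopen neighborhood of $F$. Outside $O$, the bisection $S$ splits into finitely many pieces with disjoint source and range, and these have trace zero. Hence
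$$|\operatorname{tr}(1_S)|=|\operatorname{tr}(1_S1_O)|\le\mu(O).$$
It follows that $\operatorname{tr}(1_S)=0$. So $\operatorname{tr}$ is determined by $\mu$, and therefore by its values on projections.

A projection $e$ generates an ideal $I_W$. It lies in the ideal generated by $1_Q$ for some compact open $Q\subseteq W$. The unital algebras $eAe$ and $1_QA1_Q$ are then Morita equivalent. This identifies their bounded traces compatibly with $K_0$. ∎

The next lemma uses the eigenvalue variation method of [BBEK], adapted to non-simple algebras.

**Lemma 5.2.** *Let $D$ be a unital A𝕋 algebra in which every ideal has an approximate unit of projections. Suppose that, for every projection $e\in D$, bounded traces on $eDe$ are determined by their values on $K_0(eDe)$. Then $D$ has real rank zero.*

*Proof.* Write $D=\varinjlim D_m$ with unital maps, where each $D_m$ is a finite sum of algebras $M_n(C(\mathbb T))$. We use the same letter for an element and its images. It suffices to approximate a self-adjoint $a$ from some stage by invertible self-adjoint elements.

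In a given summand of a later $D_m$, let $n_t(I)$ be the number of eigenvalues of $a(t)$ in $I\subseteq\mathbb R$, counted with multiplicity.

**Claim.** Let $I=(\lambda,\nu)$ be a bounded interval. For all large $m$ and each summand of $D_m$, there is a function $c$ on $\mathbb T$ such that, for all $t,t'$,
$$n_t[\nu,\infty)\le c(t)\le n_t(\lambda,\infty),\qquad |c(t)-c(t')|\le\min_sn_s(I).$$

To prove this, take a continuous $f\ge0$ that is positive exactly on $I$. Let $J$ be the ideal of $D$ generated by $f(a)$, and fix $\xi\in I$. Then $a-\xi$ is invertible modulo $J$, and hence modulo the ideal generated by a single projection $p\in J$.

We may take $p$ from a finite stage, and the invertibility then holds at some stage $D_k$. Let $e$ be the central support of $p$ in $D_k$. Its image lies in $J$, and $(1-e)(a-\xi)$ is invertible in $(1-e)D_k$. Let $q\le1-e$ be the positive spectral projection of this element.

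Choose a continuous $g:\mathbb R\to[0,1]$ equal to $0$ on $(-\infty,\lambda]$ and to $1$ on $[\nu,\infty)$. Put
$$c(t)=\operatorname{Tr}\big((eg(a)+q)(t)\big).$$
The first pair of inequalities holds because $e$ commutes with $a$.

Since $e\in J$, there is a fixed $d\geq1$ for which an estimate $\|e-\sum_{j=1}^dx_jf(a)y_j\|<1$ holds at all large stages. Thus
$$\operatorname{rank}e\le d\min_sn_s(I)$$
in every summand. If $e=0$ in $D$, then $c$ is constant at large stages, and the claim follows.

Otherwise, the hypothesis and the Hahn–Banach theorem show that the real span of $K_0(eDe)$ is dense in the continuous affine functions on the tracial states of $eDe$. So there are real numbers $\beta_j$ and projections $p_j$ over $eDe$ with
$$\Big|\operatorname{tr}(eg(a))-\sum_j\beta_j\operatorname{tr}(p_j)\Big|<\frac1{2d}$$
for all tracial states on $eDe$. Take the $p_j$ from a finite stage. The same estimate holds for all tracial states on $eD_me$ when $m$ is large, since a weak\* limit of counterexamples would violate it on $eDe$.

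Projections have constant rank in each summand. Hence $|c(t)-c(t')|\le(\operatorname{rank}e)/d$, which proves the claim.

Apply the claim to $I_1=(-\varepsilon,0)$ and $I_2=(0,\varepsilon)$. Call the resulting functions $c_1,c_2$, and put $r_i=\min_sn_s(I_i)$. For all $t,t'$ in one summand,
$$n_t[\varepsilon,\infty)\le c_2(t)\le c_2(t')+r_2\le n_{t'}(-\varepsilon,\infty)+r_2-r_1,$$
$$n_t[\varepsilon,\infty)\le c_1(t)-r_2\le c_1(t')+r_1-r_2\le n_{t'}(-\varepsilon,\infty)+r_1-r_2.$$
Thus $n_t[\varepsilon,\infty)\le n_{t'}(-\varepsilon,\infty)$. Put $\kappa=\max_tn_t[\varepsilon,\infty)$. At every $t$, the $\kappa$ largest eigenvalues of $a(t)$ exceed $-\varepsilon$, and the others are less than $\varepsilon$.

Hermitian matrices with a repeated eigenvalue have codimension three. So there is a self-adjoint $a'$ within $\varepsilon$ of $a$ with simple spectrum at every $t$. The projection $P$ onto its top $\kappa$ eigenspaces is continuous. Then $a'+2\varepsilon(2P-1)$ is self-adjoint, invertible, and within $3\varepsilon$ of $a$. ∎

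**End of the proof of Theorem B.** We have seen that real rank zero implies (K). Conversely, suppose $A$ is A𝕋 and (K) holds. For compact open $L$, the ideals of $1_LA1_L$ are the algebras $1_LI_W1_L$, by Lemma 5.1. These have approximate units of projections. By Lemmas 5.1 and 5.2, $1_LA1_L$ has real rank zero. So does $A$, which is an inductive limit of such corners. ∎

**Proof of Theorem C.** The implication (1)⇒(2) is standard.

Assume (2). By Theorem B, any $h$ as in (3) extends to an element of $\ker\partial\cong K_1(A)=0$. So (3) holds.

Assume (3). Then condition (4) of Theorem B holds, and so does (K). Thus $A$ is A𝕋 of real rank zero. Taking $Z=X$ gives $K_1(A)=0$. By (P4), $A$ is AF. ∎

## 6. Simple algebras

**Proof of Theorem A.** Crossed products of Cantor minimal systems are stably finite and have $K_1=\mathbb Z$. So the three classes of algebras are disjoint. By (P1), $G$ is minimal and effective. It suffices to show that the two dynamical conditions imply cases 1 and 2 respectively, and that $A$ is AF when both fail.

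*Suppose $\partial h\ge0$ and $\partial h\ne0$.* Let $B$ be nonempty and compact open. By minimality and Proposition 3.2, $1_B+\partial h\sim1_B$. So $1_B$ is an infinite projection. The reduced algebra of a second countable minimal effective Hausdorff ample groupoid is purely infinite when all such projections are infinite [BCS, Theorem 4.1]. Hence $A$ is purely infinite.

*Suppose $\sigma$ maps a nonempty compact open $K$ bijectively onto itself.* Then $G|_K$ is the transformation groupoid of $\sigma|_K$. It is minimal and effective, so $K$ is a Cantor set. The corner $1_KA1_K\cong C(K)\rtimes\mathbb Z$ is full, hence stably isomorphic to $A$.

If $A$ is unital, then $X$ is compact. Since $X$ is the increasing union of the sets $\sigma^{-n}(K)$, it equals one of them. So $1_X\sim f:=\sigma_*^n1_X$, where $\operatorname{supp}f=K$. Thus
$$A\cong p_fM_m(C(K)\rtimes\mathbb Z)p_f$$
for large $m$. This is the crossed product of the Kakutani tower of height $f$ over $(K,\sigma)$, which is a Cantor minimal system.

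*Suppose both conditions fail.* Let $\partial h\ge0$. Then $\partial h=0$, so $K=\operatorname{supp}h$ satisfies $K\subseteq\sigma(K)$. Hence $\partial1_K\ge0$, which forces $\partial1_K=0$. This says that $\sigma$ maps $K$ bijectively onto itself. So $K$ is empty and $h=0$. The only nonempty closed invariant set is $X$, so $A$ is AF by Theorem C. ∎

**Corollary 6.1.** *Up to stable isomorphism, the simple labeled graph C\*-algebras are exactly:*

- *the simple AF algebras;*
- *the crossed products of Cantor minimal systems;*
- *the UCT Kirchberg algebras with free $K_1$.*

*Proof.* The list is exhaustive by Theorem A and (P2), since $C_c(U,\mathbb Z)$ is free abelian. The first class is realized by graph algebras [Dr]. So is the third, by [Sz] and the Kirchberg–Phillips theorem.

Given a Cantor minimal system $(K,\varphi)$ and $x\in K$, label every edge $n\to n+1$ of the graph on $\mathbb Z$ by a single letter. Take as accommodating set all the sets $\{n:\varphi^nx\in C\}$, with $C\subseteq K$ clopen. The defining relations of this labeled space are those of $C(K)\rtimes_\varphi\mathbb Z$. ∎

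## 7. The groupoid need not be AF

Kopsacheilis and Winter [KW] obtained the CAR algebra from a principal non-AF Cantor groupoid, using dihedral actions. The following example shows that an AF algebra can arise in this way from a single partial map.

**Proposition 7.1.** *There is a system on the Cantor set such that $G$ is principal and $A$ is a simple unital AF algebra, but $G$ is not an increasing union of compact open subgroupoids.*

*Proof.* Let $X=\{0,1\}^{\mathbb Z}\times\{0,1\}^{\mathbb N}$, with the fair coin measure $\mu$. Call a system on $X$ *good* if its domain is clopen, it locally preserves $\mu$, it has no periodic points, and the set $Y$ of points with infinite forward orbit is null.

The product of the shift and the odometer, restricted to $U_0=\{(x,y):x_0=0\}$, is good and has $Y\ne\emptyset$.

Given a good system and a nonempty clopen set $B$, we construct a good extension in which $\operatorname{sat}B=X$. Put $S=X\setminus\operatorname{dom}\sigma$. Since $Y$ is null, there is a nonempty clopen $B_1\subseteq S\cap\operatorname{sat}B$. The sets $\sigma^{-n}(S)$ are disjoint, so
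$$\mu(S\cap\sigma^n(X))\le\mu(\sigma^{-n}(S))\to0.$$
Shrinking $B_1$, we may assume that it misses $\sigma^n(X)$ for some $n$. Choose $m\ge n$ such that $O=\operatorname{dom}\sigma^m$ has $\mu(O)<\mu(B_1)$. Then $Y\subseteq O$, and forward orbits starting in $O$ miss $B_1$.

Choose a clopen $B_2\subsetneq B_1$ with $\mu(B_2)=\mu(O)$. Extend $\sigma$ by a measure-preserving homeomorphism $B_2\to O$ and a locally measure-preserving local homeomorphism $S\setminus B_1\to B_1\setminus B_2$. Both can be built from cylinder sets. Now $\operatorname{sat}B=X$. Every infinite forward orbit eventually enters the old set $Y$, so the extension is good.

Repeat this for all nonempty clopen sets $B$ and take the union of the maps. The resulting groupoid is minimal and principal, so $A$ is simple and unital.

Case 1 of Theorem A fails, because $\int\partial h\,d\mu=0$ and $\mu$ has full support. Case 2 fails, because a compact open $K\subseteq U$ with $\sigma(K)=K$ would lie in the null set $Y$ of some finite stage. Hence $A$ is AF.

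Finally, the compact set $\{(x,1,\sigma x):x\in U_0\}$ generates a subgroupoid on which the middle coordinate is unbounded. So it lies in no compact subgroupoid. ∎
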